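\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{parskip}
\usepackage[textwidth=14.5cm, textheight=22cm]{geometry}
\usepackage[bookmarksnumbered]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\jcal}{\mathcal{J}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\eps}{\epsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
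\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\title{Algebraic Models for Rational Weiss Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the rational polynomial functors of orthogonal calculus algebraically, in every degree. Barnes showed that the $k^{th}$ layer of a rational Weiss tower is a torsion module over $H^*(BSO(k))[O(k)/SO(k)]$. We show that the layers are glued together by the action of one explicit differential graded Lie algebra $L$, whose operators raise $k$ by one or two. Polynomial functors to rational spectra are torsion $L$-modules. Rational polynomial functors to based spaces are Lie algebras in torsion $L$-modules, provided the value at infinity is simply connected. A version with coalgebras needs no hypothesis on the value at infinity.
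\end{abstract}

\section{Introduction}

The orthogonal calculus of Weiss \cite{weiss95} approximates a functor $F$ on inner product spaces by a tower of polynomial functors $T_nF$. Building on Greenlees and Shipley \cite{GS}, Barnes \cite{barnes} proved that each layer of this tower is rationally algebraic: the $k^{th}$ layer is a torsion module over $H^*(BSO(k))[W]$, where $W=O(k)/SO(k)$. This leaves open how the layers fit together. Rational excisive endofunctors of spectra split into their layers, see \cite{BKTrat}, but rational Weiss towers do not. The first few attaching maps already matter in geometric applications such as \cite{RW} and \cite{KRW}.

Later work has gone in two directions. Taggart \cite{taggart} treats other localisations. For functors to spectra, Malin and Taggart \cite{MT} describe polynomial functors as coalgebras over a comonad, and Barnes, K\k{e}dziorek and Taggart \cite{BKT} describe them as diagrams of spectra on a topological category of Stiefel manifolds. These two classifications hold integrally. They are not algebraic, and they do not cover functors to spaces, which are the subject of \cite{barnes}.

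In this paper we extend Barnes's theorem from homogeneous functors to all polynomial functors. We define a category $\acal_n$ whose objects are lists $M_0,\dots,M_n$ of torsion modules, joined by explicit operators
\[
a\colon M_k\lra M_{k+1},\qquad \psi_0,\psi_1,\psi_2,\ldots\colon M_k\lra M_{k+2}.
\]
We prove that $\acal_n$ is a symmetric monoidal model for $n$-polynomial functors to rational spectra. Lie algebras in $\acal_n$ model the rational $n$-polynomial functors to based spaces for which $F(\rr^\infty)$ is simply connected. In general, and without base points, the model is a local system of coalgebras on $F(\rr^\infty)$. No connectivity or finiteness is required of the derivatives. The values of the functor can be read off from the model: for $m\geqslant1$ the value at $\rr^m$ is obtained by adding $\pm\psi_m$ to the differential.

The main difficulty is coherence. Formality of each $BSO(k)$ separately is not enough, since the models must respect direct sums and all inclusions of vector spaces. We handle this by proving that the symmetric monoidal category of inner product spaces has a rational presentation involving only $O(1)$ and $O(2)$. The comparison functor can then be built, and shown to be an equivalence, from calculations in dimensions at most two.

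\paragraph{Organisation}
Section \ref{sec:calc} collects what we need from orthogonal calculus. Section \ref{sec:main} defines the algebraic model and states the results, Theorems \ref{thm:stable}, \ref{thm:lie} and \ref{thm:coalg}. The remaining sections contain the proofs. Section \ref{sec:modules} sets up the homotopy theory of the model and Section \ref{sec:present} gives the presentation. We treat functors to spectra in Section \ref{sec:stable} and functors to spaces in Section \ref{sec:spaces}.

\section{Orthogonal calculus}\label{sec:calc}

\subsection{Conventions}

We work with $\infty$-categories as in \cite{HA}. We write $\scal$ for spaces and $\dcal$ for rational spectra, which we identify with rational chain complexes. Chains $C_*$ and homology have rational coefficients. Cohomology sits in negative degrees, $X^\vee$ is the graded dual, and $\map$ denotes a mapping spectrum. A set of objects \textbf{generates} a stable category if it does so under shifts and colimits. For a sign $\eps=\pm$ we let $\qq^\eps$ be the trivial ($+$) or determinant ($-$) representation of $O(k)$, also regarded as a local system on $BO(k)$.

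Let $\jcal$ be the topological category of finite dimensional real inner product spaces and isometric embeddings. It is symmetric monoidal under $\oplus$.

\subsection{Polynomial functors and derivatives}

\begin{definition}
A functor $F$ on $\jcal$ is \textbf{$n$-polynomial} if for every $V$ the map
\[
F(V)\lra \tau_nF(V)=\holim_{0\neq U\subseteq\rr^{n+1}}F(U\oplus V)
\]
is an equivalence. It is \textbf{reduced} if $F(\rr^\infty)=\colim_m F(\rr^m)$ is contractible.
\end{definition}

The limit is over a topological poset and is a finite homotopy limit. We use the following results of Weiss. They hold for functors to spaces and, omitting $\Omega^\infty$, for functors to $\dcal$.
\begin{enumerate}
\item[(W1)] The functor $T_n=\colim_j\tau_n^j$ is left adjoint to the inclusion of $n$-polynomial functors. It preserves finite limits and filtered colimits, and $T_0F$ is constant at $F(\rr^\infty)$. See \cite[Section 6]{weiss95} and \cite{weiss98}.
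\item[(W2)] For based $F$ there are functors $F^{(k)}$, with $F^{(0)}=F$, and fibre sequences
\[
F^{(k+1)}(V)\lra F^{(k)}(V)\lra\Omega^kF^{(k)}(V\oplus\rr).
\]
The value $F^{(k)}(0)$ consists of the natural maps $S^{\rr^k\otimes-}\to F$. For $k\geqslant1$ the \textbf{derivative} $\Theta_kF$ is a spectrum with $O(k)$-action, and $\pi_j\Theta_kF=\colim_m\pi_{j+km}F^{(k)}(\rr^m)$. The fibre of $T_kF\to T_{k-1}F$ is
\[
D_kF(V)\simeq\Omega^\infty\big((\Theta_kF\wedge S^{\rr^k\otimes V})_{hO(k)}\big).
\]
See \cite[Section 2, Theorems 7.3 and 9.1]{weiss95}.
\item[(W3)] If $F$ is based and reduced, then $T_kF$ is the fibre of a map from $T_{k-1}F$ to the $k$-homogeneous delooping of $D_kF$ \cite[Corollary 8.3]{weiss95}.
\item[(W4)] If $F(V)\to G(V)$ is $((n+1)\dim V-c)$-connected for a constant $c$ and all $V$, then $T_nF\to T_nG$ is an equivalence \cite[Lemma e.3]{weiss98}.
\end{enumerate}

Low homotopy groups can be ignored when comparing polynomial functors. The second half of the next proof follows \cite[Proposition 5.10]{weiss95}.

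\begin{lemma}\label{lem:detect}
Let $f\colon F\to G$ be a map of $n$-polynomial functors to based spaces or to $\dcal$. In the first case assume that $T_0G$ is connected. If $T_0f$ is an equivalence and every $f(V)$ is an isomorphism on $\pi_j$ for $j\geqslant2$, then $f$ is an equivalence.
\end{lemma}
\begin{proof}
The fibre $E$ of $f$ is reduced and $n$-polynomial, and $\pi_jE(V)=0$ for $j\geqslant2$. By (W2) its derivatives vanish, so $T_kE$ is contractible by induction on $k$. Hence $E$ is contractible, which settles the case of $\dcal$.

For spaces, let $G_0\subseteq G$ be the subfunctor of base point components and $F_0\subseteq F$ its preimage. We have shown that $F_0\simeq G_0$. Any point of $G(V)$ maps into $G_0(V\oplus\rr^j)$ for some $j$, so its image in $\tau_n^jG(V)$ lies in $\tau_n^jG_0(V)$. Thus the inclusion of components $T_nG_0\to T_nG\simeq G$ is an equivalence. As $T_n$ preserves pullbacks, $T_nF_0\simeq F$ as well.
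\end{proof}

\subsection{Functors to rational spectra}

Let $\fcal=\Fun(\jcal,\dcal)$, with the objectwise tensor product, and let $\fcal_n$ be the full subcategory of $n$-polynomial functors. There is a symmetric monoidal functor
\[
y\colon\jcal\lra\fcal,\qquad y_U(V)=\widetilde C_*(S^{U\otimes V}).
\]
We write $y_k$ for $y_{\rr^k}$. The following is the rationalisation of the main result of \cite[Sections 2 and 3]{BKT}, which rests on \cite[Example 5.7]{weiss95}.

\begin{theorem}\label{thm:BKT}
The objects $y_k$ are compact in $\fcal$, the objects $y_0,\dots,y_n$ generate $\fcal_n$, and the maps $C_*\jcal(U,U')\to\map(y_U,y_{U'})$ are equivalences.
\end{theorem}

\begin{corollary}\label{cor:presheaf}
The functor $y$ extends to a symmetric monoidal equivalence from $\Fun(\jcal^{op},\dcal)$, with Day convolution, to $\fcal$. It identifies $\fcal_n$ with the presheaves that vanish above dimension $n$. The kernel of $T_n$ is generated by the $y_k$ with $k>n$, and is a tensor ideal.
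\end{corollary}
\begin{proof}
If $\map(y_k,F)=F^{(k)}(0)$ vanishes for all $k$, then (W2) and induction on $\dim V$ show that $F^{(k)}(V)=0$ for all $k$ and $V$. So the $y_k$ generate $\fcal$, and the first two claims follow from Theorem \ref{thm:BKT}. The second claim says that $\fcal_n$ is the right orthogonal of the $y_k$ with $k>n$. This identifies the kernel, which is an ideal because $y_k\otimes y_l=y_{k+l}$.
\end{proof}

Hence $\fcal_n$ is symmetric monoidal under $T_n(-\otimes-)$, as is also known from \cite{HY}.

\section{The classification of rational polynomial functors}\label{sec:main}

\subsection{Rational functors}

\begin{definition}
A space $X$ is \textbf{rational} if $\pi_j(X,x)$ is a $\qq$-vector space for all $j\geqslant2$ and all $x\in X$. A functor is \textbf{rational} if its values are.
\end{definition}

These spaces are the local objects for the self-maps of $S^2$ of non-zero degree. They are closed under limits and filtered colimits. Every $H\qq$-local space is rational, so the definition includes the functors studied in \cite{barnes}. Localising a based functor $F$ objectwise and then applying $T_n$ gives a rational $n$-polynomial functor. By (W2) its derivatives are $\Theta_kF\otimes\qq$ for $1\leqslant k\leqslant n$.

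\subsection{The algebraic model}

Put $R_k^\eps=H^*(BO(k);\qq^\eps)$ and $R_k=R_k^+\oplus R_k^-$. This ring is graded by degree and by sign. For $k\geqslant1$ it is $H^*(BSO(k))$. The Pontryagin classes $p_j$ have sign $+$. The Euler class $e$ has sign $-$ and is zero for odd $k$. For $k=0$ we have $R_0=\qq[e]/(e^2-1)$.

\begin{definition}
A \textbf{sequence} $M$ consists of a differential graded $R_k$-module $M_k=M_k^+\oplus M_k^-$ for each $k\geqslant0$, such that the differential $\partial$ preserves signs and $R_k^\delta M_k^\eps\subseteq M_k^{\delta\eps}$. We call $k$ the \textbf{weight}. We say that $M$ is \textbf{torsion} if every class in $H_*(M_k)$ is killed by all elements of $R_k$ of sufficiently negative degree.
\end{definition}

Thus $M_0$ amounts to a single chain complex. For $k\geqslant1$, $M_k$ is a module over $H^*(BSO(k))[W]$, split into the eigenspaces of $W$. Imposing the torsion condition on homology, rather than on the module, gives the same homotopy theory \cite{GS}.

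The tensor product of sequences is
\[
(M\otimes N)_n^\eps=\bigoplus_{k+l=n}M_k^\eps\otimes_\qq N_l^\eps,
\]
where $R_n$ acts through the Whitney sum maps $R_{k+l}^\delta\to R_k^\delta\otimes R_l^\delta$. The symmetry sends $x\otimes x'$ to $\eps^{kl}(-1)^{|x||x'|}x'\otimes x$. The unit $\one$ is $R_0$ in weight zero.

\begin{definition}
Let $L$ be the following Lie algebra in sequences. It has a basis
\[
\begin{array}{c|ccc}
 & \text{weight}&\text{degree}&\text{sign}\\ \hline
a&1&-1&+\\
b&2&-2&+\\
\psi_i\ (i\geqslant0)&2&-2i-1&(-1)^i
\end{array}
\]
with $e\psi_i=\psi_{i+1}$ and $eb=0$. The only non-zero bracket and differential of basis elements are $[a,a]=2b$ and $\partial\psi_0=-b$.

Let $\mcal$ be the category of $L$-modules in sequences, and $\mcal_n$ the full subcategory of those which vanish above weight $n$. Let $\acal_n\subseteq\mcal_n$ consist of the torsion modules.
\end{definition}

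Explicitly, an $L$-module is a sequence $M$ with operators $a\colon M_k^+\to M_{k+1}^+$ and $\psi_i\colon M_k^\eps\to M_{k+2}^\eps$, for $\eps=(-1)^i$, of the degrees listed. They satisfy the following relations wherever these make sense. Brackets are graded commutators and $p_0=1$.
\[
\begin{array}{lll}
[\partial,a]=0, & [\partial,\psi_0]=-a^2, & [\partial,\psi_i]=0\quad(i>0),\\[2pt]
[a,\psi_i]=0, & p_ja=ap_j, & ea=0,\\[2pt]
[\psi_i,\psi_j]=0,\quad & p_j\psi_i=\psi_ip_j+\psi_{i+2}p_{j-1},\quad & e\psi_i=\psi_{i+1}e.
\end{array}
\]
The operators act on tensor products as derivations. The weights above $n$ form a submodule of $M$, and we write $M_{\leqslant n}$ for the quotient. The categories $\mcal_n$ and $\acal_n$ are symmetric monoidal under $(M\otimes N)_{\leqslant n}$. We write $D(-)$ for the $\infty$-category obtained by inverting quasi-isomorphisms.

One should think of $L$ as a Koszul dual of $\coprod_kBO(k)$. That the derivatives carry an action of a Koszul dual of $\jcal$ is a theorem of Malin and Taggart \cite{MT}. It motivates the definition, although we do not use it.

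\begin{definition}
For an $L$-module $M$ and $m\geqslant1$, put $\eps=(-1)^m$ and $s_m=(-1)^{m(m-1)/2}$. The \textbf{values} of $M$ are the chain complexes
\[
v_0M=\Big(\prod_kM_k^+,\ \partial+a+\psi_0\Big),\qquad
v_mM=\Big(\prod_kM_k^\eps z^k,\ \partial+s_m\psi_m\Big).
\]
Here $z$ is a symbol of degree $m$ and $\psi_m(xz^k)=(\psi_mx)z^{k+2}$.
\end{definition}

Filtering by weight shows that each $v_m$ preserves quasi-isomorphisms. Moving powers of $z$ to the right, with the Koszul sign, makes $v_m$ lax symmetric monoidal on $\mcal$. It is strong monoidal on modules of bounded weight.

\subsection{The main theorems}

\begin{theorem}\label{thm:stable}
For every $n\geqslant0$ there is a symmetric monoidal equivalence
\[
\fcal_n\simeq D(\acal_n).
\]
If $F$ corresponds to $M$, then the following hold naturally.
\begin{enumerate}
\item $T_kF$ corresponds to $M_{\leqslant k}$ and $D_kF$ corresponds to $M_k$.
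\item For $k\geqslant1$, $H_*(M_k)\cong H_*((\Theta_kF)_{hSO(k)})$, with $R_k$ acting by cap product.
\item $F(\rr^m)\simeq v_mM$ for all $m\geqslant0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:equiv}, \ref{prop:layers} and \ref{prop:values}.
\end{proof}

\begin{theorem}\label{thm:lie}
For every $n\geqslant0$ the following $\infty$-categories are equivalent.
\begin{itemize}
\item Rational $n$-polynomial functors $F$ from $\jcal$ to based spaces such that $F(\rr^\infty)$ is simply connected.
\item Lie algebras $\gfrak$ in $\acal_n$ such that $H_*(\gfrak_0)$ lies in positive degrees, with the quasi-isomorphisms inverted.
\end{itemize}
The functor $T_kF$ corresponds to $\gfrak_{\leqslant k}$. For $k\geqslant1$ the layer $D_kF$ is $\Omega^\infty$ of the functor which Theorem \ref{thm:stable} assigns to $\Sigma\gfrak_k$. The Lie algebra $v_m\gfrak$, truncated to positive degrees, is a Quillen model for the universal cover of the base point component of $F(\rr^m)$.
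\end{theorem}

For $n=0$ this is Quillen's theorem \cite{quillen}. A Lie algebra concentrated in one weight $n\geqslant1$ has zero bracket and zero operators. So for homogeneous functors we recover the classification of \cite{barnes}, with the invariant $H_*(\gfrak_n)$ differing from the one used there by a shift and a character of $W$.

To remove the hypothesis on $F(\rr^\infty)$ we use coalgebras. Let $\kcal_n$ be the $\infty$-category of counital $E_\infty$-coalgebras in $D(\acal_n)$ whose counit is an equivalence in weight zero. These are homotopy coherent objects, whereas the Lie algebras above are strict.

\begin{theorem}\label{thm:coalg}
Let $B$ be any space. Consider the $n$-polynomial functors $F\colon\jcal\to\scal$ with an equivalence $F(\rr^\infty)\simeq B$, such that every fibre $F_b$ of $F\to B$ is rational. The $\infty$-category of these is equivalent to $\Fun(B,\kcal_n)$, by sending $F$ to $b\mapsto T_nC_*(F_b)$. A base point of $F$ is a point $b\in B$ together with a coaugmentation of the coalgebra at $b$.
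\end{theorem}

This applies to every rational polynomial functor. Theorems \ref{thm:lie} and \ref{thm:coalg} are proved in Section \ref{sec:spaces}. We note one consequence and two examples.

\begin{corollary}
Let $F\in\fcal_n$ and $m\geqslant1$. The tower $\{T_kF(\rr^m)\}_k$ is naturally the sum of two towers, one containing the even layers and the other the odd layers. So $d_r=0$ in its spectral sequence for all odd $r$. For $F$ as in Theorem \ref{thm:lie}, the groups $\pi_jT_kF(\rr^m)$ with $j\geqslant2$ split in the same way.
\end{corollary}
\begin{proof}
The differential $\partial+s_m\psi_m$ preserves the parity of the weight.
\end{proof}

\begin{ex}
Let $F(V)$ be the chains on the unit sphere of $V$. This is the fibre of $y_0\to y_1$, so we may take $M_0=\one$ and $M_1=\Sigma^{-1}\qq[W]$. Since $v_0M\simeq F(0)=0$, the operator $a\colon M_0^+\to M_1^+$ is an isomorphism. Thus the tower does not split, and the corollary fails for $m=0$. For $m\geqslant1$ we find $v_mM=\qq\oplus\Sigma^{m-1}\qq$, as expected.
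\end{ex}

\begin{ex}
Let $\gfrak$ have basis $x_1,x_2$, where $x_k$ has weight $k$, degree $-k$ and sign $+$. For $\lambda,\nu\in\{0,1\}$, the formulae $[x_1,x_1]=\lambda x_2$ and $ax_1=\nu x_2$ define a Lie algebra in $\acal_2$. Both operations pass to homology. We obtain four inequivalent reduced $2$-polynomial functors with the same derivatives. The parameter $\nu$ does not appear in $v_m\gfrak$ for any $m\geqslant1$.
\end{ex}

\section{Model categories of $L$-modules}\label{sec:modules}

\subsection{Free modules and model structures}

Let $\ucal$ be the enveloping algebra of $L$ in sequences. Then $\ucal^\pm$ is the enveloping algebra of $L^\pm$. So $\ucal^-=\Lambda(\psi_1,\psi_3,\dots)$, while $\ucal^+$ has a basis consisting of a power of $a$ times an exterior monomial in $\psi_0,\psi_2,\dots$. Since $\partial\psi_0=-a^2$,
\begin{equation}\label{eq:HU}
H_*(\ucal^+)=\Lambda(a,\psi_2,\psi_4,\dots),\qquad H_*(\ucal^-)=\Lambda(\psi_1,\psi_3,\dots),
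\end{equation}
and these generators are primitive. The free $L$-module $Q_k^\eps$ on a generator of weight $k$, sign $\eps$ and degree zero has
\begin{equation}\label{eq:free}
(Q_k^\eps)_n^\eta=\ucal_{n-k}^\eta\otimes R_k^{\eps\eta}.
\end{equation}

The categories $\mcal$ and $\mcal_n$ are categories of modules over small differential graded categories. So they have combinatorial \textbf{injective model structures}, with the monomorphisms as cofibrations and the quasi-isomorphisms as weak equivalences. These are monoidal, because the pushout product of two monomorphisms is a monomorphism whose cokernel is the tensor product of the cokernels. Truncation $\mcal\to\mcal_n$ is exact, symmetric monoidal and left adjoint to the inclusion. Hence $D(\acal_n)\subseteq D(\mcal_n)\subseteq D(\mcal)$ are full subcategories closed under colimits.

\begin{lemma}\label{lem:rectify}
Inverting the quasi-isomorphisms of Lie algebras in $\mcal_n$ gives the $\infty$-category of Lie algebras in $D(\mcal_n)$. The same holds for $\acal_n$.
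\end{lemma}
\begin{proof}
By the rectification theorem of Haugseng \cite{haugseng}, strict and $\infty$-categorical algebras agree for a $\Sigma$-cofibrant operad in a symmetric monoidal model category such as $\mcal_n$, provided the model structure lifts to algebras. The Lie operad is $\Sigma$-cofibrant over $\qq$.

To lift the model structure, let $j$ be an acyclic cofibration with cokernel $N$. We must show that a pushout of the free map on $j$ is a quasi-isomorphism. The standard filtration of such a pushout \cite{harper} consists of monomorphisms with cokernels of the form $(E_r\otimes N^{\otimes r})_{\Sigma_r}$, $r\geqslant1$. These are acyclic. The claim for $\acal_n$ follows because being torsion is invariant under quasi-isomorphism.
\end{proof}

\subsection{Compact generators}

Let $P_0=\one$. For $k\geqslant1$ let $P_k=P_k^+\oplus P_k^-$ have one copy of $\qq$ of each sign, in weight $k$ and degree zero. Then $P_k=P_1^{\otimes k}$.

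\begin{lemma}\label{lem:generators}
The objects $P_0,\dots,P_n$ are compact generators of $D(\acal_n)$.
\end{lemma}
\begin{proof}
We show that $M$ is compact in $D(\mcal_n)$ whenever each $H_*(M_k)$ is finitely generated over $R_k$. This finiteness is preserved by tensor products, since $R_k^+\otimes R_l^+$ is finite over $R_{k+l}^+$. For the same reason each $\ucal_k$ is finitely generated. Let $k$ be the lowest weight in which $M$ has homology. The ring $R_k$ has finite global dimension, so $M_k$ is a compact $R_k$-module and $(\ucal\otimes M_k)_{\leqslant n}$ is compact. The cone of $(\ucal\otimes M_k)_{\leqslant n}\to M$ has finitely generated homology, in weights above $k$. Descending induction on $k$ proves the claim.

For generation, the weight filtration reduces us to a torsion module $N$ in a single weight $k$, and we may assume $k\geqslant1$. Then $N\simeq K\otimes_{R_k}N$, where $K$ is the stable Koszul complex on the polynomial generators of $R_k$. The complex $K$ is equivalent to a shift of a union of modules of finite length. So $N$ is built from the derived tensor products $P_k^\pm\otimes_{R_k}N$, which are sums of shifts of $P_k^+$ and $P_k^-$.
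\end{proof}

\begin{lemma}\label{lem:low}
For $j,k\leqslant2$ the groups $\pi_*\map(P_j,P_k)$ are as follows.
\begin{enumerate}
\item They vanish if $j>k$, and $\pi_*\End(P_1)=\qq\times\qq$.
\item There is a map $u\colon\one\to P_1$ with $v_0(u)=1$, and $\pi_*\map(\one,P_k)=\qq\cdot u^{\otimes k}$.
\item $\pi_*\End(P_2)$ has a basis consisting of the projections to $P_2^\pm$ and two classes $\sigma_\eps\colon\Sigma P_2^\eps\to P_2^{-\eps}$.
\item $\pi_*\map(P_1,P_2)$ has dimension two, and is generated over $\pi_*\End(P_2)$ by $1\otimes u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows by truncating to weight $k$. For the rest we work in $\mcal_2$. A cofibrant resolution of $\one$ in the projective sense is freely generated by elements $x_0,x_1,x_2$ of degree zero and sign $+$, where $x_k$ has weight $k$ and
\[
\partial x_0=0,\qquad\partial x_1=-ax_0,\qquad\partial x_2=-ax_1-\psi_0x_0.
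\]
Indeed, in positive weights the differential pairs the basis element $x_1$ with $ax_0$, $ax_1$ with $a^2x_0$, and $e^ix_2$ with $\psi_ie^ix_0$. Therefore $\map(\one,N)\simeq v_0N$ for $N\in\mcal_2$. Let $u$ send $x_1$ to $1\in P_1^+$. The cycle $x_0+x_1+x_2$ shows that $v_0(u)=1$. Hence $v_0(u\otimes u)=1$, which proves part 2.

We also have $Q_1^-=P_1^-$ and short exact sequences
\[
\Sigma^{-2}Q_2^{-\eps}\overset{e}{\lra}Q_2^\eps\lra P_2^\eps,\qquad
\Sigma^{-1}P_2^+\lra Q_1^+\lra P_1^+.
\]
The first gives part 3. As $\map(Q_1^\pm,P_2)=0$, the second gives $\map(P_1,P_2)\simeq\map(P_2^+,P_2)$ as $\End(P_2)$-modules. Any non-zero class of degree zero generates this module, and $1\otimes u\neq0$ because $u\otimes u\neq0$.
\end{proof}

\subsection{Cofree modules}

Let $A^\eps=\bigoplus_kH_*(BO(k);\qq^\eps)$, with the product induced by direct sum. It is graded by the weight $k$. Let $\alpha\in H_0(BO(1))$ be the class of a point and let $\beta_i$ be dual to $e^i\in R_2$. By the splitting principle, $R_{2r}^\eps$ is the space of symmetric tensors in $(R_2^\eps)^{\otimes r}$, while $R_{2r+1}^+\cong R_{2r}^+$ and $R_{2r+1}^-=0$. Dualising, we find $\beta_0=\alpha^2$ and
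\begin{equation}\label{eq:A}
A^+=\qq[\alpha,\beta_2,\beta_4,\dots],\qquad A^-=\qq[\beta_1,\beta_3,\dots].
\end{equation}

Let $I_n^\eta$ be the $L$-module with $\Hom(M,I_n^\eta)=(M_n^\eta)^\vee$. This functor of $M$ preserves quasi-isomorphisms, so it also computes $\map(M,I_n^\eta)$. By (\ref{eq:free}),
\[
(I_n^\eta)_k^\eps=(\ucal_{n-k}^\eta)^\vee\otimes A_k^{\eps\eta}.
\]
This lies in non-negative degrees, so $I_n^\eta\in\acal_n$. The tensor product of the universal functionals defines a map $\mu\colon I_i^\eta\otimes I_j^\eta\to I_{i+j}^\eta$.

\begin{lemma}\label{lem:onto}
For $n\geqslant3$ the map $\mu\colon(I_1^\eta\otimes I_{n-1}^\eta)\oplus(I_2^\eta\otimes I_{n-2}^\eta)\to I_n^\eta$ is surjective on homology.
\end{lemma}
\begin{proof}
Both $\ucal$ and the $R_k$ act on tensor products through their coproducts. So $\mu$ makes $\bigoplus_nH_*(I_n^\eta)^\eps$ into the tensor product of the algebras $H_*(\ucal^\eta)^\vee$ and $A^{\eps\eta}$, with $n$ as total weight. By (\ref{eq:HU}) and (\ref{eq:A}) both algebras are generated in weights one and two.
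\end{proof}

\section{A rational presentation of $\jcal$}\label{sec:present}

In this section $\ecal$ is a stable presentably symmetric monoidal $\infty$-category with rational mapping spectra. Let $\ocal=\coprod_kBO(k)$ be the $E_\infty$-space of objects of $\jcal$. Let $Y$ be the $E_\infty$-space of objects $X\in\ecal$ equipped with a map $\one\to X$.

\begin{lemma}\label{lem:core}
Restriction identifies the space of symmetric monoidal functors $\jcal\to\ecal$ with the space of $E_\infty$-maps $\ocal\to Y$.
\end{lemma}
\begin{proof}
Let $i\colon\ocal\to\jcal$ be the inclusion. Left Kan extension $i_!\colon\Fun(\ocal,\ecal)\to\Fun(\jcal,\ecal)$ is symmetric monoidal for Day convolution. Its right adjoint $i^*$ is conservative and preserves colimits. The projection map $X\otimes i^*X'\to i^*(i_!X\otimes X')$ is an equivalence. It suffices to check this on representable functors. There it says that an embedding $U\oplus U'\to V$ is the same as an orthogonal splitting $V=V_1\oplus V_2$, an isomorphism $U\cong V_1$ and an embedding $U'\to V_2$.

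By \cite[Proposition 5.29]{MNN}, these conditions identify $\Fun(\jcal,\ecal)$ symmetric monoidally with the modules over $i^*\one$. Since $0$ is initial in $\jcal$, the algebra $i^*\one$ is the constant functor at the unit of $\ecal$. Now take commutative algebras, which for Day convolution are lax symmetric monoidal functors \cite[Section 2.2.6]{HA}. We find that such a functor on $\jcal$ is the same as one on $\ocal$ together with a monoidal transformation from the constant functor. Being strong monoidal is detected on $\ocal$.
\end{proof}

Let $G=O(1)\wr\Sigma_2\subset O(2)$. The tensor square of a map $BO(1)\to Y$ is a map $BG\to Y$. The next result is a relative of Arone's theorem \cite{arone} that the derivatives of $BO(-)$ beyond the second are rationally trivial.

\begin{proposition}\label{prop:present}
The space of symmetric monoidal functors $\jcal\to\ecal$ is equivalent, by restriction, to
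\[
\Map(BO(1),Y)\times_{\Map(BG,Y)}\Map(BO(2),Y).
\]
\end{proposition}
\begin{proof}
The displayed space is the space of $E_\infty$-maps $\ocal'\to Y$, where $\ocal'$ is the pushout of free $E_\infty$-spaces
\[
\mathrm{Free}(BO(1))\longleftarrow\mathrm{Free}(BG)\lra\mathrm{Free}(BO(2)).
\]
There is a canonical map $f\colon\ocal'\to\ocal$, which is a bijection on components.

The fundamental groupoid of $\ocal'$ is the corresponding pushout of symmetric monoidal groupoids. So the fundamental group of its $k^{th}$ component, for $k\geqslant2$, is the quotient of $O(1)\wr\Sigma_k$ by the normal closure of $G\cap SO(2)$. All coordinate reflections and transpositions become equal in this quotient. Hence $f$ is an isomorphism on fundamental groups. This is clear for $k\leqslant1$.

The functors $U\mapsto\qq$ and $U\mapsto\widetilde C_*(S^U)$ on $\ocal$ are symmetric monoidal. Taking chains with these coefficients gives colimit preserving symmetric monoidal functors from spaces over $\ocal$ to $\dcal$. They send free $E_\infty$-spaces to symmetric algebras and pushouts to derived tensor products. In the first case we obtain
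\[
H_*(\ocal';\qq^+)=\qq[\alpha]\otimes_{\qq[\beta_0]}\qq[\beta_0,\beta_2,\beta_4,\dots].
\]
In the second case $BO(1)$ and $BG$ have no homology, so $H_*(\ocal';\qq^-)=\qq[\beta_1,\beta_3,\dots]$. By (\ref{eq:A}), $f$ is a rational homology isomorphism on universal covers.

Thus $f$ becomes an equivalence under the localisation onto rational spaces. This localisation preserves finite products, so it induces a localisation of $E_\infty$-spaces. It remains to note that $Y$ is rational. Its loop space at $\one\to X$ is a union of components of a fibre of $\Map(X,X)\to\Map(\one,X)$, and this map is $\Omega^\infty$ of a map of rational spectra.
\end{proof}

\section{The stable equivalence}\label{sec:stable}

\subsection{The comparison functor}

We apply Proposition \ref{prop:present} to $\ecal=D(\mcal)$. Over $BO(1)$ we take $P_1$, with $O(1)$ acting on $P_1^\eps$ by $\eps$. By our choice of symmetry, $G$ then acts on $P_1\otimes P_1=P_2$ as $\qq^+\oplus\qq^-$.

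A module concentrated in weight two is a pair of complexes with maps $e\colon N^\eps\to\Sigma^2N^{-\eps}$, subject to no relations. So a family of objects equivalent to $P_2$ over a space $X$ is classified by two rank one local systems $\ell^\pm$ and two classes in $H^2(X;\Hom(\ell^\pm,\ell^\mp))$. For $X=S^2$ these classes are, up to non-zero scalars, the coordinates of $\pi_1\End(P_2)$ in the basis $\sigma_\pm$. Over $BO(2)$ we take $\ell^\pm=\qq^\pm$, and we take both classes to be the Euler class. The standard orientation of $\rr^2$ identifies the fibre with $P_2$. As $G$ is finite, the restriction of this family to $BG$ is equivalent to $P_1\otimes P_1$.

By Lemma \ref{lem:low} the spaces $\Map(\one,P_1)$ and $\Map(\one,P_2)$ are discrete, and $v_0$ shows that $O(1)$ and $O(2)$ act trivially on them. So $u$ and $u\otimes u$ lift these data uniquely to $Y$. We obtain a symmetric monoidal functor
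\[
P\colon\jcal\lra D(\mcal),\qquad P(\rr^k)\simeq P_k,
\]
for which $O(k)$ acts on the complex $P_k^\eps$ as $\qq^\eps$. By Corollary \ref{cor:presheaf} it extends to a colimit preserving symmetric monoidal functor $\Psi\colon\fcal\to D(\mcal)$ with $\Psi y\simeq P$. This functor sends $\fcal_n$ into $D(\acal_n)$.

\begin{lemma}\label{lem:two}
The functor $\Psi\colon\fcal_2\to D(\acal_2)$ is an equivalence.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:BKT} and Lemma \ref{lem:generators}, it suffices to show that
\[
H_*\jcal(\rr^j,\rr^k)\lra\pi_*\map(P_j,P_k)
\]
is bijective for $j,k\leqslant2$. By Lemma \ref{lem:low} the dimensions agree, so we check surjectivity. For $j=0$ the image contains $u^{\otimes k}$. For $j=k\geqslant1$ it contains the identity and the action of a reflection, hence both projections. For $j=k=2$ the fundamental class of $SO(2)$ maps to a combination of $\sigma_+$ and $\sigma_-$ with both coefficients non-zero. Composing with the projections gives $\sigma_\pm$. For $(j,k)=(1,2)$ the image is an $H_*(O(2))$-submodule containing $1\otimes u$.
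\end{proof}

\subsection{The equivalence in all degrees}

We regard objects of $\fcal$ as presheaves on $\jcal$. Let $Z_n^\eta$ be the presheaf with value $\qq^\eta$ in dimension $n$ and zero in all other dimensions. The element $1$ gives a map $y_n\to Z_n^\eta$.

\begin{lemma}\label{lem:bound}
In each weight, sign and degree, the dimension of $H_*(\Psi Z_n^\eta)$ is at most that of $H_*(I_n^\eta)$, which is finite. Moreover $(\Psi Z_n^\eta)_n^\eta\simeq C_*(BO(n))$, and $y_n\to Z_n^\eta$ induces the inclusion of a point.
\end{lemma}
\begin{proof}
Since $\Psi$ preserves colimits, $(\Psi Z_n^\eta)_k^\eps$ is the coend of $Z_n^\eta$ with the functor $U\mapsto P(U)_k^\eps$. This functor is $\qq^\eps$ in dimension $k$ and zero elsewhere. The coend is the realisation of the simplicial object
\[
[q]\longmapsto\colim_{U_0\to\dots\to U_q}P(U_0)_k^\eps\otimes Z_n^\eta(U_q),
\]
where the colimit is over the space of chains of $q$ maps in $\jcal$. Taking $U_0$ and the successive orthogonal complements identifies this space with $\ocal^{q+1}$. So the $q$-simplices have homology $A_k^{\eps\eta}\otimes((A^\eta)^{\otimes q})_{n-k}$, where subscripts denote weight. For $k=n$ the simplicial object is constant, which gives the last claim.

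The inner faces multiply adjacent factors of $A^\eta$. An outer face vanishes unless the discarded complement is zero, so it is given by the augmentation of $A^\eta$. Hence the skeletal spectral sequence has
\[
E^2=A_k^{\eps\eta}\otimes\Tor^{A^\eta}(\qq,\qq)_{n-k}.
\]
By (\ref{eq:A}) the Tor groups form an exterior algebra. The generator $\alpha$ contributes a class of weight one and total degree $1$. Each generator $\beta_i$ contributes a class of weight two and total degree $2i+1$. By (\ref{eq:HU}) these are the weights and degrees of the generators of $H_*(\ucal^\eta)^\vee$.
\end{proof}

Let $\theta_n\colon\Psi Z_n^\eta\to I_n^\eta$ be the map classified by $1\in H^0(BO(n))$.

\begin{proposition}\label{prop:equiv}
Every $\theta_n$ is an equivalence, and $\Psi\colon\fcal_n\to D(\acal_n)$ is an equivalence for every $n$.
\end{proposition}
\begin{proof}
For all $k$ and $n$ the composite
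\begin{equation}\label{eq:composite}
\map(y_k,Z_n^\eta)\overset{\Psi}{\lra}\map(P_k,\Psi Z_n^\eta)\overset{\theta_n}{\lra}\map(P_k,I_n^\eta)
\end{equation}
is an equivalence. Indeed both ends vanish if $k\neq n$, and for $k=n$ it is the identity of $\qq$. For $k,n\leqslant2$ the first map is an equivalence by Lemma \ref{lem:two}. So $\theta_n$ is an equivalence for $n\leqslant2$, by Lemma \ref{lem:generators}.

Multiplication of determinants gives natural maps $Z_i^\eta(U)\otimes Z_j^\eta(U')\to Z_{i+j}^\eta(U\oplus U')$. No coherence is involved, as these presheaves take values in vector spaces. We obtain a map $Z_i^\eta\otimes Z_j^\eta\to Z_{i+j}^\eta$ under $y_{i+j}$, and a square
\[
\xymatrix{
\Psi Z_i^\eta\otimes\Psi Z_j^\eta\ar[r]\ar[d]_{\theta_i\otimes\theta_j}&\Psi Z_{i+j}^\eta\ar[d]^{\theta_{i+j}}\\
I_i^\eta\otimes I_j^\eta\ar[r]^{\mu}&I_{i+j}^\eta.
}
\]
The two composites are classified by elements of $H^0(BO(i)\times BO(j))$. Restricting to $P_i\otimes P_j$ shows that both elements are $1$. So the square commutes up to homotopy.

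Let $n\geqslant3$ and assume that $\theta_i$ is an equivalence for $i<n$. The square and Lemma \ref{lem:onto} show that $\theta_n$ is surjective on homology. By Lemma \ref{lem:bound} it is an equivalence.

Now (\ref{eq:composite}) shows that $\map(y_k,Z)\to\map(P_k,\Psi Z)$ is an equivalence for every $Z$ in the thick subcategory generated by the $Z_n^\eta$. This subcategory contains each $y_l$. Indeed, the presheaf $C_*\jcal(-,\rr^l)$ has finitely many non-zero homology presheaves, and each has a finite filtration with quotients of the form $Z_n^\eta$. So $\Psi$ is fully faithful on the compact generators $y_0,\dots,y_n$ of $\fcal_n$, and it sends them to compact generators of $D(\acal_n)$.
\end{proof}

\subsection{Layers and values}

\begin{proposition}\label{prop:layers}
The equivalence $\fcal_n\simeq D(\acal_n)$ is symmetric monoidal and satisfies parts 1 and 2 of Theorem \ref{thm:stable}.
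\end{proposition}
\begin{proof}
By Corollary \ref{cor:presheaf}, $\Psi$ sends the fibre of $F\to T_kF$ to a module with homology in weights above $k$. It sends $T_kF$ into $D(\mcal_k)$. Hence $\Psi T_kF\simeq(\Psi F)_{\leqslant k}$. This gives part 1, and shows that $\Psi$ descends to a symmetric monoidal functor of the localisations.

By (W2) we have $M_k\simeq(\Theta_kF\otimes P_k)_{hO(k)}$, whose underlying complex is $(\Theta_kF)_{hSO(k)}$. An element $r\in R_k^\delta$ acts on the family $P|_{BO(k)}$ by a map of local systems from $\qq^\eps$ to a shift of $\qq^{\delta\eps}$. Such a map is a class $\phi_\eps(r)\in R_k^\delta$, and $r$ acts on $H_*(M_k^\eps)$ by cap product with this class. By construction $\phi_\eps$ is the identity for $k\leqslant2$. It commutes with the Whitney sum maps because $P$ is monoidal. By the splitting principle it is the identity for all $k$.
\end{proof}

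\begin{proposition}\label{prop:values}
On polynomial functors there is a symmetric monoidal natural equivalence $F(\rr^m)\simeq v_m\Psi F$.
\end{proposition}
\begin{proof}
The functor $v_m\Psi$ is exact and lax symmetric monoidal. It is strong monoidal on polynomial functors, hence on compact objects, and it preserves colimits on each $\fcal_n$. Let $v'$ be the left Kan extension of its restriction to compact objects. Then $v'$ is symmetric monoidal and preserves colimits, and the monoidal transformation $v'\to v_m\Psi$ is an equivalence on each $\fcal_n$. By Corollary \ref{cor:presheaf} it suffices to identify the symmetric monoidal functors $v_mP$ and $U\mapsto\widetilde C_*(S^{U\otimes\rr^m})$ from $\jcal$ to $\dcal$.

For $m=0$ both are constant, as $v_0(u)=1$. Let $m\geqslant1$ and $\eps=(-1)^m$. We use Proposition \ref{prop:present}. Both functors give the family $\Sigma^m\qq^\eps$ over $BO(1)$, whose square extends uniquely to $\Sigma^{2m}\qq^\eps$ over $BO(2)$. The space of maps from the unit is connected over $BO(1)$ and simply connected over $BG$. So each functor is determined by its map from the unit over $BO(2)$, which is a class in $H^{2m}(BO(2);\qq^\eps)$.

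For the spheres this is the Euler class of $\rr^2\otimes\rr^m$, oriented as $\rr^m\oplus\rr^m$. That orientation differs from the orientation of $(\rr^2)^{\oplus m}$ by $s_m$, so the class is $s_me^m$.

For $v_mP$, define $\chi\colon v_0\to v_m$ to be zero in odd weights and $x\mapsto s_m^r(e^mx)z^{2r}$ in weight $2r$. The relations $ea=0$ and $e^m\psi_0=\psi_me^m$ show that $\chi$ is a natural chain map, and it preserves the unit. By naturality, the class of $v_m(u\otimes u)$ is that of the composite
\[
\qq=v_0\one\lra v_0P_2\overset{\chi}{\lra}v_mP_2
\]
over $BO(2)$. The first map is $1$. The second is $s_me^m$, by our choice of family.
\end{proof}

\section{Functors to spaces}\label{sec:spaces}

\subsection{Lie algebras}

Quillen \cite{quillen} identifies simply connected rational based spaces with differential graded Lie algebras whose homology lies in positive degrees. An abelian Lie algebra $E$ corresponds naturally to $\Omega^\infty\Sigma E$. The values of a polynomial functor need not be simply connected, so we first pass to covers.

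Let $\ccal'\subset\ccal$ be one of the following two inclusions:
\begin{itemize}
\item simply connected objects among rational based spaces;
\item objects with homology in positive degrees among Lie algebras in $\dcal$.
\end{itemize}
In both cases the inclusion has a right adjoint $c$ which preserves filtered colimits, namely the universal cover or the truncation. Limits in $\ccal'$ are obtained by applying $c$ to limits in $\ccal$. So a functor $H\colon\jcal\to\ccal'$ is $n$-polynomial \emph{in $\ccal'$} precisely when $H\to c\tau_nH$ is an equivalence. For Lie algebras, $\tau_n$ and $T_n$ are computed on underlying complexes.

\begin{lemma}\label{lem:covers}
The functors $c$ and $T_n$ are inverse equivalences between the $n$-polynomial functors $F\colon\jcal\to\ccal$ with $F(\rr^\infty)\in\ccal'$ and the functors which are $n$-polynomial in $\ccal'$.
\end{lemma}
\begin{proof}
As $c$ preserves limits and $T_0T_n=T_0$, the two functors restrict to an adjunction between these categories. Let $H$ be $n$-polynomial in $\ccal'$. Then $c$ inverts $H\to\tau_nH$. The maps inverted by $c$ are closed under limits, so $c$ inverts every $H\to\tau_n^jH$. Passing to the colimit, the unit $H\to cT_nH$ is an equivalence.

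It follows that $c$ inverts the counit $T_ncF\to F$. So does $T_0$, because $T_0cF=cT_0F=T_0F$. By Lemma \ref{lem:detect} the counit is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Quillen's theorem identifies the two categories $\ccal'$, and hence their polynomial functors. By Lemma \ref{lem:covers}, the functors $F$ of the theorem correspond to the $n$-polynomial functors $E\colon\jcal\to\Lie(\dcal)$ with $H_*(T_0E)$ in positive degrees. Under this correspondence $cE(V)$ is the Quillen model of $cF(V)$.

A functor $\jcal\to\Lie(\dcal)$ is a Lie algebra in $\fcal$. Since $T_n$ is a monoidal localisation, the $n$-polynomial ones are the Lie algebras in $\fcal_n$. Theorem \ref{thm:stable} and Lemma \ref{lem:rectify} now give the equivalence, and Proposition \ref{prop:values} identifies $E(\rr^m)$ with $v_m\gfrak$ as a Lie algebra.

The equivalence matches the $k$-polynomial functors with the Lie algebras whose homology vanishes above weight $k$. So it matches the reflections $T_kF$ and $\gfrak_{\leqslant k}$. Taking fibres, $D_kF$ corresponds to $\gfrak_k$, which is abelian for $k\geqslant1$. Thus $D_kF$ and $\Omega^\infty\Sigma\Psi^{-1}\gfrak_k$ agree after applying $c$. By Lemma \ref{lem:covers} they agree.
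\end{proof}

\subsection{Coalgebras}

We identify $D(\acal_n)$ with $\fcal_n$, and coalgebra means counital $E_\infty$-coalgebra in $\fcal_n$. By Theorem \ref{thm:stable}, a tensor product of $n+1$ reduced objects is zero. The argument below exploits this nilpotence, in the spirit of Francis and Gaitsgory \cite{FG}.

The functor $T_nC_*$ is symmetric monoidal and preserves colimits. So it lifts to a colimit preserving functor $C$ from $\Fun(\jcal,\scal)$ to coalgebras, with a right adjoint $\Gamma$. For $N\in\fcal_n$ we have
\begin{equation}\label{eq:adj}
\Map_{\fcal_n}(CX,N)\simeq\Map(X,\Omega^\infty N),
\end{equation}
and $\Omega^\infty N$ is $n$-polynomial. Hence $C$ inverts $T_n$-equivalences and $\Gamma$ takes $n$-polynomial values.

Let $N\in\fcal_n$ be reduced. Write $\Sym N=\bigoplus_{j\leqslant n}\Sym^jN=\one\oplus\overline{\Sym}\,N$. We need two facts.
\begin{enumerate}
\item[(C1)] $\Sym N$ is the cofree coalgebra on $N$. In particular $\Gamma\Sym N\simeq\Omega^\infty N$.
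\item[(C2)] A map of coalgebras $K\to\Sym N$ has a fibre $K\times_{\Sym N}\one$. The underlying object has a finite filtration, natural in $K$, with layers $K\otimes(\Sigma^{-1}\overline{\Sym}\,N)^{\otimes j}$ for $0\leqslant j\leqslant n$.
\end{enumerate}
To see these, regard coalgebras as commutative algebras in $\fcal_n^{op}$, and embed that category in its ind-completion in a larger universe. There free algebras are symmetric algebras and pushouts are bar constructions \cite[Sections 3.1.3, 3.2.4 and 4.4.2]{HA}. Symmetric powers are retracts of tensor powers. By nilpotence, the sum defining the free algebra and the skeletal filtration of the bar construction are both finite. So both objects lie in $\fcal_n^{op}$.

\begin{lemma}\label{lem:cofree}
For reduced $N\in\fcal_n$, the counit $C\Omega^\infty N\to\Sym N$ is an equivalence.
\end{lemma}
\begin{proof}
Both sides preserve filtered colimits, so we may assume that $N$ lies in the thick subcategory generated by $y_1,\dots,y_n$. Then $N(V)$ is $(\dim V-c)$-connected for a constant $c$. The counit is $T_n$ of the map
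\[
C_*\Omega^\infty N(V)\lra\bigoplus_{j\leqslant n}\Sym^j(N(V))
\]
given by the iterated diagonals. Once $N(V)$ is connected, the rational homology of $\Omega^\infty N(V)$ is the symmetric coalgebra on $\pi_*N(V)$, and this map is the projection to the first $n+1$ summands. For the finitely many remaining dimensions both sides are bounded below. So the map is $((n+1)\dim V-c')$-connected for a constant $c'$, and (W4) applies.
\end{proof}

\begin{lemma}\label{lem:EM}
Let $N\in\fcal_n$ be reduced, and let $X'$ be the fibre of a map $X\to\Omega^\infty N$ in $\Fun(\jcal,\scal)$. Then $CX'\to CX\times_{\Sym N}\one$ is an equivalence.
\end{lemma}
\begin{proof}
Regard both sides as functors of the object $X$ over $\Omega^\infty N$. Both preserve colimits and invert $T_n$-equivalences. For the target this follows from (C2). For the source it holds because colimits of spaces are stable under pullback and $T_n$ is left exact.

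Suppose that $X\to\Omega^\infty N$ is null. Then $X'\simeq X\times\Omega^\infty\Sigma^{-1}N$, and by (C1) the target is $CX\otimes\Sym(\Sigma^{-1}N)$. This case follows from Lemma \ref{lem:cofree}.

In general it suffices to treat $X=\jcal(V,-)$, for which the map is a class in $\pi_0N(V)$. Since $N$ is reduced, this class vanishes in $\pi_0N(V\oplus\rr^j)$ for some $j$. We induct on $j$, having dealt with $j=0$. The functor $\jcal(V,-)$ receives a $T_n$-equivalence from the homotopy colimit of the functors $\jcal(U\oplus V,-)$ over $0\neq U\subseteq\rr^{n+1}$. On each of these the class vanishes after adding $\rr^{j-1}$, so the inductive hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:reduced}
The functors $C$ and $\Gamma$ are inverse equivalences between the reduced rational $n$-polynomial functors $\jcal\to\scal$ and $\kcal_n$.
\end{proposition}
\begin{proof}
As $T_0$ commutes with chains, $C$ sends reduced functors into $\kcal_n$. Let $K\in\kcal_n$. We construct maps of coalgebras $K\to K(k)$ which are $T_k$-equivalences, starting with the counit $K\to K(0)=\one$.

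Given $K(k)$, let $N$ be the cofibre of the underlying map $K\to K(k)$, so that $T_kN=0$. By (C1) we get a map $K(k)\to\Sym N$ whose restriction to $K$ factors through $\Sym0=\one$. Let $K(k+1)$ be its fibre. We obtain maps of underlying objects
\[
K\lra K(k+1)\lra\fib(K(k)\to N)
\]
whose composite is an equivalence. Now $K(k)$ is $\one$ in weight zero and $N$ lies in weights above $k$. So after applying $T_{k+1}$, the only layers of (C2) which survive are $K(k)$ and $\Sigma^{-1}N$. Hence the second map is a $T_{k+1}$-equivalence, and so is the first. This completes the construction, and $K\simeq K(n)$.

Since $\Gamma$ preserves limits, $\Gamma K(k+1)$ is the fibre of $\Gamma K(k)\to\Omega^\infty N$. By induction each $\Gamma K(k)$ is reduced and rational. By Lemma \ref{lem:EM} and induction, each counit $C\Gamma K(k)\to K(k)$ is an equivalence. So the adjunction restricts to the stated categories and has invertible counit there.

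It remains to show that $C$ is conservative on reduced rational $n$-polynomial functors. Let $f\colon X\to X'$ be a map of these with $Cf$ invertible. Suppose first that $f$ is a based map. The derivatives of $X$ and $X'$ are rational by (W2). By (W3) both functors are iterated fibres of maps to functors $\Omega^\infty N$ with $N\in\fcal_n$. By (\ref{eq:adj}), $f$ induces equivalences on $\Map(-,X)$ and $\Map(-,X')$, so it is an equivalence.

In general choose $V$ with $X(V)$ non-empty. The shift $X\mapsto X(V\oplus-)$ commutes with $\tau_n$, $T_n$ and chains, and it turns $f$ into a map that can be based. So $f$ is an equivalence in dimensions at least $\dim V$. The equivalences $X\simeq\tau_nX$ and $X'\simeq\tau_nX'$ give the remaining dimensions by descending induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coalg}]
Taking fibres identifies functors $F$ over the constant functor $B$ with objects of $\Fun(B,\Fun(\jcal,\scal))$. Constant functors are polynomial, and $\tau_n$ and $T_0$ preserve fibres. So $F$ is $n$-polynomial with $T_0F\to B$ an equivalence precisely when every $F_b$ is $n$-polynomial and reduced. Now apply Proposition \ref{prop:reduced}. A base point of $F$ is a point $b\in B$ and a map $\ast\to F_b$, which corresponds to a map of coalgebras $\one\to CF_b$.
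\end{proof}

\end{document}
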